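# The time-spectral Galerkin method for subdiffusion: a sign theorem, two-sided error laws, and recovery of exponential accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo and Xie proved upper bounds in two energy norms for the polynomial time-spectral Galerkin method for subdiffusion of order $\alpha$, and conjectured the rate $M^{-1-2\alpha}$ in $L^2(L^2)$. We show that the Galerkin projection has an exact sign structure in the Legendre basis. It follows that the method attains the best $L^2$ approximation error up to a factor $1+O(1/M)$, uniformly in the data. We obtain two-sided error laws in Sobolev norms, in the maximum norm and at the final time, together with sharp pointwise estimates. These contain the temporal estimates of Luo and Xie and prove their conjecture. Finally, a fixed filter applied to the same Galerkin solution converges exponentially at every interior time, even for $L^2$ initial data.

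## 1. Setting and previous results

Let $0<\alpha<1$ and let $D^\alpha$ be the left Riemann–Liouville derivative. After rescaling time, the problem is
$$D^\alpha(u-u_0)+Au=f,\qquad 0<t<1 .$$
Here $A$ is self-adjoint on a real Hilbert space, with an orthonormal eigenbasis $\phi_n$ and eigenvalues $\lambda_n\ge\lambda_0>0$. The main examples are the Dirichlet Laplacian and its finite element version. The space $\dot H^\sigma$ has norm $\|v\|_\sigma=\|A^{\sigma/2}v\|$. Space–time Sobolev norms are defined mode by mode.

Let $\mathbb P_M$ denote the polynomials of degree at most $M$, and put **$N=M+1$** throughout. Let $P_k$ be the Legendre polynomial on $[0,1]$ with $P_k(1)=1$. We write $(\cdot,\cdot)$ for the inner product of $L^2(0,1)$ and $\Pi_M$ for the orthogonal projection onto $\mathbb P_M$.

For $\lambda>0$ put $L=D^\alpha+\lambda$. The form $B(v,q)=\langle Lv,q\rangle$ is bounded and coercive on $H^{\alpha/2}(0,1)$ [1, 2]. Define $G_My\in\mathbb P_M$ by
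$$B(y-G_My,q)=0\qquad\text{for all }q\in\mathbb P_M .$$
The time-spectral solution $U$ of [1, 2] is obtained by applying $G_M$, with $\lambda=\lambda_n$, to the $n$th mode of $u$.

The low-regularity theorems of [1] concern sources $f$ independent of $t$. For such data,
$$u(t)=A^{-1}f+E_\alpha(-t^\alpha A)w,\qquad w:=u_0-A^{-1}f, \tag{1}$$
where $E_\alpha$ is the Mittag-Leffler function.

**Previous results.** The best results we know for this scheme with such data are those of Luo and Xie [1, Theorems 4.2 and 4.3]. For $\gamma>\max\{-1,1-1/\alpha\}$, with $\gamma\ge1$ in the case of a source, they bound the temporal error by $CM^{-1-\alpha(\gamma-1)}\|w\|_\gamma$:

- in $H^{\alpha/2}(0,1;L^2)$, if $\gamma\le2$;
- in $L^2(0,1;\dot H^1)$, if $\gamma\le3$.

They also treat solutions $t^\beta\phi(x)$, and they check sharpness numerically. In Section 6 they conjecture the rate $1+2\alpha$ in $L^2(0,1;L^2)$ for $u_0\in\dot H^2$ and for $f\in L^2$.

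Sharp errors for orthogonal *projections* of functions with a fixed algebraic singularity are known in $L^2$ [3] and pointwise [4]. These do not control the Galerkin error uniformly in $\lambda$. Faster convergence is known for other trial spaces: order $1+3\alpha$ in a weighted norm for a Petrov–Galerkin method for fractional initial value problems [5], and spectral accuracy with log orthogonal functions [6]. All results below concern the original polynomial scheme.

## 2. New results

Unless stated otherwise, the constants in $C$, $\lesssim$ and $\asymp$ depend only on $\alpha$ and on the exponents $\theta,\gamma$.

**Theorem 1 (sign theorem).** Let $\lambda>0$, $M\ge0$, and $y\in H^{\alpha/2}(0,1)\cap C^N(0,1]$ with $y^{(N)}\ge0$. Then
$$(y-G_My)(1)\ge0,\qquad (G_My-y,q)\ge0 \tag{2}$$
for every $q\in\mathbb P_M$ that is nonnegative on $[1,\infty)$. Consequently
$$G_My-\Pi_My=\sum_{j=0}^M(2j+1)d_jP_j,\qquad 0\le d_0\le\dots\le d_M,$$
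$$(y-G_My)(1)+\sum_{j=0}^M(2j+1)d_j=(y-\Pi_My)(1).$$

**Corollary (arbitrary sources).** We have $\|G_MP_k\|_{L^\infty}\le1$ for all $M,k,\alpha,\lambda$. If a weak solution, with any time-dependent source, satisfies $u=\sum_k\hat u_kP_k$ with $\sum_k\|\hat u_k\|_\sigma<\infty$, then
$$\sup_t\|(u-U)(t)\|_\sigma\le2\sum_{k>M}\|\hat u_k\|_\sigma .$$

Define
$$\kappa(x)=\frac{x}{(1+x)^2},\qquad \Psi_M(t)=t^{-3/4}\bigl(1+M^2(1-t)\bigr)^{-1/4}.$$

**Theorem 2 (error laws).** Let $u$ be given by (1), $M\ge1$ and $\sigma\in\mathbb R$.

**(a) Asymptotically best approximation.**
$$\|u-U\|_{L^2(\dot H^\sigma)}\le\Bigl(1+\frac CM\Bigr)\|u-\Pi_Mu\|_{L^2(\dot H^\sigma)} .$$

**(b) Sobolev norms.** For $0\le\theta<1/2$,
$$\|u-U\|^2_{H^\theta(\dot H^\sigma)}\asymp\sum_{k>M}k^{4\theta-3}\,\|\kappa(k^{-2\alpha}A)w\|_\sigma^2 .$$
Hence the error is $\lesssim M^{2\theta-1-\alpha\gamma}\|w\|_{\sigma+\gamma}$ if $|\gamma|\le2$ and $1+\alpha\gamma>2\theta$. It is $O(M^{2\theta-1-2\alpha})$ if and only if $w\in\dot H^{\sigma+2}$. It is $o(M^{2\theta-1-2\alpha})$ only if $w=0$.

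**(c) Maximum norm.**
$$\sup_{0\le t\le1}\|(u-U)(t)\|_\sigma\asymp\|A(A+M^{2\alpha})^{-1}w\|_\sigma .$$

**(d) Pointwise error.** If $|\gamma|\le2$ and $1+\alpha\gamma>0$, then for $0<t\le1$,
$$\|(u-U)(t)\|_\sigma\lesssim M^{-1-\alpha\gamma}\,\Psi_M(t)\,\|w\|_{\sigma+\gamma}.$$
The order on compact subintervals of $(0,1)$ is therefore $3/2+\alpha\gamma$. For unbounded $A$ this order cannot be improved uniformly in $w$.

**(e) Final time.**
$$\|(u-U)(1)\|_\sigma\asymp M^{2\alpha-1}\|A(A+M^\alpha)(A+M^{2\alpha})^{-3}w\|_\sigma .$$
This is at most $C_{\alpha,\lambda_0}M^{-1-\alpha\gamma}\|w\|_{\sigma+\gamma}$ for $-2\le\gamma\le3$. The exact order is $1+3\alpha$ for $0\ne w\in\dot H^{\sigma+3}$.

The temporal estimates of [1, Theorems 4.2 and 4.3] correspond to the upper bounds in (b) for $(\theta,\sigma)=(\alpha/2,0)$ and $(0,1)$.

By (b), the convergence of $U$ is only algebraic. The next theorem shows that $U$ nevertheless determines $u$ to exponential accuracy. For $M\ge4$ put
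$$m=\Bigl\lfloor\frac{M-1}3\Bigr\rfloor,\qquad \mathcal F=2^{-m}\sum_{i=0}^m\binom mi\Pi_{m+2i}.$$
The operator $\mathcal F$ multiplies Legendre coefficients by numbers in $[0,1]$ that do not depend on the problem.

**Theorem 3 (exponential recovery).** Let $u$ be given by (1). There is an absolute constant $C$ such that, for $M\ge4$ and $0<t<1$,
$$\|(u-\mathcal FU)(t)\|_\sigma\le CM\,e^{-M\min\{t,1-t\}/12}\,\|w\|_\sigma .$$

Now let $A=-\Delta$ with Dirichlet conditions on a convex polyhedral domain $\Omega$. Let $U_h$ be the fully discrete solution of [1], with linear elements on a shape-regular mesh of size $h$. We consider two cases.

- **(I)** $f=0$ and $u_0\in\dot H^\gamma$, $0\le\gamma\le2$. Put $\varepsilon_h(t)=h^2(h^2+t^\alpha)^{\gamma/2-1}$.
- **(II)** $u_0=0$ and $f\in\dot H^{\gamma-2}$ is independent of $t$, $1\le\gamma\le2$. Put $\varepsilon_h(t)=h^\gamma$.

In each case $\|w\|_\gamma$ is the norm of the nonzero datum.

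**Theorem 4 (full discretization).** With constants depending also on $\Omega$ and the shape regularity,
$$\begin{aligned}
\|u-U_h\|_{L^2(L^2)}&\lesssim\bigl(\|\varepsilon_h\|_{L^2(0,1)}+M^{-1-\alpha\gamma}\bigr)\|w\|_\gamma,\\
\|u-U_h\|_{L^\infty(L^2)}&\lesssim\bigl(h^\gamma+M^{-\alpha\gamma}\bigr)\|w\|_\gamma,\\
\|(u-U_h)(t)\|_{L^2}&\lesssim\bigl(\varepsilon_h(t)+(h+M^{-\alpha})^\gamma M^{-1}\Psi_M(t)\bigr)\|w\|_\gamma,\\
\|(u-\mathcal FU_h)(t)\|_{L^2}&\lesssim\bigl(\varepsilon_h(t)+Me^{-M\min\{t,1-t\}/12}\bigr)\|w\|_\gamma .
\end{aligned}$$
For $\gamma=2$ the first bound is $O(h^2+M^{-1-2\alpha})$, which proves the conjecture of [1].

**Sources of the ideas.** The proof of Theorem 1 rests on the interlacing of the exponents $j-\alpha$ and $j$, and on the classical theory of Chebyshev systems. Franz and Kopteva [7] use the same interlacing to prove unique solvability of collocation schemes. Recovery of accuracy by post-processing is classical for hyperbolic problems [8], and $\mathcal F$ is a variant of Euler summation.

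## 3. Proof of the sign theorem

### Classical tools

*Descartes' rule* [9, Part V, Chapter 1]. Consider a nontrivial sum $\sum c_it^{\beta_i}$ with increasing real exponents. Its number of zeros in $(0,\infty)$, counted with multiplicity, is at most the number of sign changes of $(c_i)$.

*Pólya's criterion* [10, Chapter XI]. Let $f_0,\dots,f_n$ be smooth on an interval, and suppose none of the Wronskians $W(f_0,\dots,f_i)$, $i\le n$, vanishes there. Then every nontrivial combination of the $f_i$ has at most $n$ zeros there, counted with multiplicity.

*Mittag-Leffler representations* [11]. With
$$\mu(s)=\frac{\sin\alpha\pi}{\pi}\,\frac{s^\alpha}{s^{2\alpha}+2\lambda s^\alpha\cos\alpha\pi+\lambda^2}>0,$$
one has
$$E_\alpha(-\lambda t^\alpha)=\int_0^\infty e^{-st}\lambda\mu(s)\frac{ds}s,\qquad
\mathcal E(t):=t^{\alpha-1}E_{\alpha,\alpha}(-\lambda t^\alpha)=\int_0^\infty e^{-st}\mu(s)\,ds. \tag{3}$$
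The Laplace transform of $\mathcal E$ is $(z^\alpha+\lambda)^{-1}$. Also, $\lambda\mu(s)\,ds/s$ is a probability measure, and $\lambda\mu(s)\asymp\kappa(\lambda s^{-\alpha})$.

### The integrated residual

Write $\omega_\beta(t)=t^\beta/\Gamma(\beta+1)$ and $Iv(t)=\int_0^tv$. For integers $i,j\ge0$,
$$I^iL\omega_j=L\omega_{i+j}=\omega_{i+j-\alpha}+\lambda\omega_{i+j}.$$
The exponents are ordered as $-\alpha<0<1-\alpha<1<\cdots$. In any combination of the $L\omega_j$, the coefficients therefore occur in adjacent pairs of equal sign. Descartes' rule gives:

> **(Z)** A nontrivial combination of $n+1$ of the functions $L\omega_0,L\omega_1,\dots$ has at most $n$ zeros in $(0,\infty)$, counted with multiplicity.

In the next two lemmas put
$$e=y-G_My,\qquad V=I^NLe .$$
Testing the Galerkin equation with $\omega_j(1-t)$ gives $(I^{j+1}Le)(1)=0$ for $j\le M$. Thus
$$V^{(i)}(0)=V^{(i)}(1)=0,\qquad 0\le i<N. \tag{4}$$

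**Lemma 1.** If $y$ is a polynomial with $y^{(N)}>0$ on $[0,1]$, then $(-1)^NV>0$ on $(0,1)$.

*Proof.* Let $f_j=I^NL\omega_j$ for $0\le j\le M$, and $f_N=I^NLy$. For $i\le M$, the Wronskian $W(f_0,\dots,f_i)$ has no positive zero. Otherwise a nontrivial combination of $f_0,\dots,f_i$ would have a zero of order $i+1$, contrary to (Z).

Suppose $W(f_0,\dots,f_N)(x)=0$ for some $x\in(0,1]$. Its rows are then dependent. So there is $(c_0,\dots,c_N)\ne0$ such that the functional
$$\Lambda v=\sum_{i=0}^Nc_i(I^iLv)(x)$$
annihilates both $\mathbb P_M$ and $y$.

Put $\chi=\sum_{i=0}^Nc_iL\omega_{M+i}$. For $0\le l\le M$ we have $\chi^{(l)}(x)=\Lambda\omega_{M-l}=0$. Thus $\chi$ has a zero of order $N$ at $x$, and by (Z) it has no other positive zero. Taylor's formula gives $y-\omega_M*y^{(N)}\in\mathbb P_M$. Therefore
$$\Lambda y=\int_0^x\chi(x-\xi)\,y^{(N)}(\xi)\,d\xi\ne0,$$
a contradiction.

The function $V$ is a nontrivial combination of $f_0,\dots,f_N$. By Pólya's criterion it has at most $N$ zeros in $(0,1]$. By (4), all of them are at $1$.

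It remains to find the sign. The hypothesis on $y$ holds along the segment from $y$ to $P_N$, and $V(1/2)$ is continuous and nonzero along that segment. So we may assume $y=P_N$. Then $e^{(N)}$ is a positive constant, and coercivity and (4) give
$$0<B(e,e)=(V^{(N)},e)=(-1)^Ne^{(N)}\int_0^1V\,dt .\qquad\square$$

**Lemma 2.** Let $y$ be a polynomial or $y=E_\alpha(-\lambda t^\alpha)$. For $s>0$ and $q\in\mathbb P_M$ put
$$\Phi(s)=(-s)^N\int_0^1V(t)e^{-s(1-t)}dt,\qquad \tilde q(s)=\int_1^\infty e^{-s(x-1)}q(x)\,dx .$$
Then
$$e(1)=\int_0^\infty\Phi\,\mu\,ds,\qquad (e,q)=-\int_0^\infty\Phi\,\tilde q\,\mu\,ds. \tag{5}$$

*Proof.* Since $LE_\alpha(-\lambda t^\alpha)=\omega_{-\alpha}$, the residual $r=Le$ is in both cases a finite sum of powers with exponents at least $-\alpha$. Taking Laplace transforms shows $e=\mathcal E*r$. By (4),
$$\Phi(s)=\int_0^1r(\tau)e^{-s(1-\tau)}d\tau .$$
Fubini's theorem and (3) give the first formula, and also
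$$(e,q)=\int_0^\infty\mu(s)\int_0^1r(\tau)\int_\tau^1e^{-s(t-\tau)}q(t)\,dt\,d\tau\,ds .$$
Write the innermost integral as $\int_\tau^\infty-\int_1^\infty$. The first part is a polynomial in $\tau$ of degree at most $M$, so it is orthogonal to $r$. The second part equals $e^{-s(1-\tau)}\tilde q(s)$. $\square$

**Proof of Theorem 1.** For polynomials with $y^{(N)}>0$ on $[0,1]$, Lemma 1 gives $\Phi>0$, and (2) follows from (5). Uniform approximation of $y^{(N)}$ by positive polynomials extends (2) to $y\in C^N[0,1]$ with $y^{(N)}\ge0$.

In general, apply this to $y_\epsilon(t)=y(\epsilon+(1-\epsilon)t)$. The maps $y\mapsto y_\epsilon$, $\epsilon\le1/2$, are uniformly bounded on $L^2$ and $H^1$, hence on $H^{\alpha/2}$. By density of polynomials, $y_\epsilon\to y$ in $H^{\alpha/2}$, so $G_My_\epsilon\to G_My$. Since $y_\epsilon(1)=y(1)$, (2) follows.

Finally, $d_j=(G_My-y,P_j)$. The formula $P_j(x)=\sum_l\binom jl\binom{j+l}l(x-1)^l$ shows that $1\le P_j\le P_{j+1}$ on $[1,\infty)$. Hence (2) gives $0\le d_0\le\dots\le d_M$. The last identity is evaluation at $t=1$. $\square$

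**Proof of the Corollary.** By Theorem 1, the Legendre coefficients of $G_{k-1}P_k$ are nonnegative with sum at most $1$. For $k>M$ we have $G_M=G_MG_{k-1}$. By induction on $k$, the same property holds for $G_MP_k$. Since $|P_j|\le1$, this gives $\|G_MP_k\|_{L^\infty}\le1$.

For a polynomial $q$ we have $B(v,q)=(v,D_{1-}^\alpha q+\lambda q)$, and the right-sided derivative $D^\alpha_{1-}q$ is integrable. So $G_M$ may be applied termwise to a uniformly convergent series. The error in mode $n$ is thus at most $2\sum_{k>M}|\langle\hat u_k,\phi_n\rangle|$. Minkowski's inequality finishes the proof. $\square$

## 4. Proof of Theorem 2(a)–(d)

We use the following standard formulas [12]:
$$P_k=\frac{(-1)^k}{k!}\partial_t^k\bigl[t^k(1-t)^k\bigr],\qquad
P_k+P_{k+1}=\frac{2(-1)^k}{k!}\partial_t^k\bigl[t^{k+1}(1-t)^k\bigr], \tag{6}$$
$$P_{j+1}'-P_{j-1}'=(4j+2)P_j,\qquad \sum_{j=0}^M(2j+1)P_j=\tfrac12(P_M+P_N)', \tag{7}$$
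$$K_n(t,x):=\sum_{j=0}^n(2j+1)P_j(t)P_j(x)=\frac{n+1}2\,\frac{P_{n+1}(x)P_n(t)-P_n(x)P_{n+1}(t)}{x-t}. \tag{8}$$
The Jacobi polynomial bounds of [12, Theorem 7.32.2], with parameters $(0,0)$ and $(0,1)$, give
$$|P_n(t)|\lesssim\bigl((n+1)^2t(1-t)\bigr)^{-1/4},\qquad
|P_n(t)+P_{n+1}(t)|\lesssim\frac{t^{1/4}}{\bigl(1+n^2(1-t)\bigr)^{1/4}}. \tag{9}$$

From now on, unless stated otherwise,
$$y=E_\alpha(-\lambda t^\alpha),\qquad e=y-G_My,\qquad \kappa_k=\kappa(\lambda k^{-2\alpha}).$$
Since $G_M$ reproduces constants, the $n$th mode of $u-U$ is $\langle w,\phi_n\rangle e$ with $\lambda=\lambda_n$. It suffices to prove scalar estimates uniform in $\lambda$, and then square and sum. We use repeatedly that
$$\min\{a,a^{-1}\}\le\frac{\kappa(ax)}{\kappa(x)}\le\max\{a,a^{-1}\},\qquad \kappa(x)\le x^{\gamma/2}\quad(|\gamma|\le2). \tag{10}$$

**Lemma 3.** For $k\ge1$ and $t>0$,
$$(-1)^ky^{(k)}(t)\asymp(k-1)!\,t^{-k}\kappa\bigl(\lambda(t/k)^\alpha\bigr). \tag{11}$$
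For fixed $b\ge0$ and $l\in\{k-1,k\}$,
$$\frac1{k!}\int_0^1|y^{(k)}|\,t^{k+b}(1-t)^l\,dt\asymp k^{-2-b}\kappa_k, \tag{12}$$
with constants depending also on $b$. The lower bound holds for $-1<b<0$ as well.

*Proof.* Let $X$ be a random variable with density $\xi^{k-1}e^{-\xi}/(k-1)!$. Put $Z=(k/X)^\alpha$ and $x=\lambda(t/k)^\alpha$. By (3),
$$(-1)^ky^{(k)}(t)\asymp\int_0^\infty s^{k-1}e^{-st}\kappa(\lambda s^{-\alpha})\,ds=(k-1)!\,t^{-k}\,\mathbb E\,\kappa(xZ).$$
We have $\mathbb EZ^{\pm1}=k^{\pm\alpha}\Gamma(k\mp\alpha)/\Gamma(k)\lesssim1$. By (10) and Jensen's inequality, $\mathbb E\kappa(xZ)/\kappa(x)$ lies between $1/\mathbb E(Z+Z^{-1})$ and $\mathbb E(Z+Z^{-1})$. This proves (11).

For the lower bound in (12), integrate over $[1/(4k),1/(2k)]$. For the upper bound, use $\kappa(\lambda(t/k)^\alpha)\le((kt)^\alpha+(kt)^{-\alpha})\kappa_k$ and $(1-t)^{k-1}\le e^{1-kt}$. $\square$

Put $a_k=(-1)^k(y,P_k)$ and $R=(-1)^N(y-\Pi_My)(1)$. By (7),
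$$(y-\Pi_My)(1)=\tfrac12(y',P_M+P_N).$$
We now integrate by parts using (6). The boundary terms vanish because each $t^iy^{(i)}$ is bounded. With (12) we get, for $k\ge1$,
$$a_k\asymp k^{-2}\kappa_k,\qquad a_k-a_{k+1}=\frac2{k!}\int_0^1|y^{(k)}|\,t^{k+1}(1-t)^kdt\ge0, \tag{13}$$
$$R=\frac1{M!}\int_0^1|y^{(N)}|\,t^N(1-t)^Mdt\asymp\frac{\kappa_M}M,\qquad
R-Na_N=\frac1{M!}\int_0^1|y^{(N)}|\,t^{N+1}(1-t)^Mdt\lesssim a_N. \tag{14}$$
Theorem 1, applied to $(-1)^Ny$, gives $0\le d_0\le\dots\le d_M$ with
$$\eta:=G_My-\Pi_My=(-1)^N\sum_{j=0}^M(2j+1)d_jP_j,\qquad |e(1)|+\sum_{j=0}^M(2j+1)d_j=R. \tag{15}$$

**Proof of (a).** By (15),
$$\|\eta\|_{L^2}^2=\sum_{j=0}^M(2j+1)d_j^2\le d_MR\le\frac{R^2}{2M+1}. \tag{16}$$
By (13), (10) and (14),
$$\|y-\Pi_My\|_{L^2}^2=\sum_{k>M}(2k+1)a_k^2\asymp\sum_{k>M}k^{-3}\kappa_k^2\gtrsim M^{-2}\kappa_M^2\asymp R^2 .$$
Now use $\|e\|_{L^2}^2=\|y-\Pi_My\|_{L^2}^2+\|\eta\|_{L^2}^2$. $\square$

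*Remark.* For the solutions $t^\beta\phi(x)$ of [1, Theorem 4.1], with $\beta>(\alpha-1)/2$, the constant is explicit. Theorem 1 applies to $t^\beta$ or its negative, and the integral in (14) equals $R=\prod_{j=0}^M|\beta-j|/(\beta+j+1)$. Müntz's classical distance formula says $\|t^\beta-\Pi_Mt^\beta\|_{L^2}=R/\sqrt{2\beta+1}$. So (16) gives, for every $\lambda>0$,
$$\|t^\beta-G_Mt^\beta\|_{L^2}^2\le\Bigl(1+\frac{2\beta+1}{2M+1}\Bigr)\|t^\beta-\Pi_Mt^\beta\|_{L^2}^2 .$$

**Proof of (b).** The case $\theta=0$ was just proved, so let $0<\theta<1/2$.

The inverse inequality $\|p\|_{H^1}\lesssim(n+1)^2\|p\|_{L^2}$ holds on $\mathbb P_n$. Apply it to dyadic blocks of the Legendre series and use the $J$-method description of $H^\theta=(L^2,H^1)_{\theta,2}$. This gives
$$\|v\|_{H^\theta}^2\lesssim\sum_k(k+1)^{4\theta}(2k+1)(v,P_k)^2 .$$
Take $v=e$. The terms $k>M$ are estimated by (13). The terms $k\le M$ contribute $\lesssim M^{4\theta}\|\eta\|_{L^2}^2\lesssim M^{4\theta}\sum_{k>M}k^{-3}\kappa_k^2$. This is the upper bound.

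For the lower bound, use Hardy's inequality $\|t^{-\theta}e\|_{L^2}\lesssim\|e\|_{H^\theta}$. The Jacobi polynomials
$$\frac{(-1)^k}{k!}\,t^{2\theta}\,\partial_t^k\bigl[t^{k-2\theta}(1-t)^k\bigr]$$
are orthogonal for the weight $t^{-2\theta}$, with squared norm $1/(2k+1-2\theta)$. For $k>M$, the functions $e$ and $y$ have the same coefficients in this system. Bessel's inequality, integration by parts and (12) give
$$\|t^{-\theta}e\|_{L^2}^2\ge\sum_{k>M}(2k+1-2\theta)\Bigl(\frac1{k!}\int_0^1|y^{(k)}|\,t^{k-2\theta}(1-t)^kdt\Bigr)^2\gtrsim\sum_{k>M}k^{4\theta-3}\kappa_k^2 .$$

The stated rates follow from (10). Keeping only the terms $M<k\le2M$ also gives
$$M^{1+2\alpha-2\theta}\|u-U\|_{H^\theta(\dot H^\sigma)}\gtrsim\|A(1+M^{-2\alpha}A)^{-2}w\|_\sigma .$$
The right side increases to $\|w\|_{\sigma+2}\in[0,\infty]$ as $M\to\infty$. This proves the last two assertions. $\square$

**Proof of (c).** Put
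$$\Sigma=\sum_{k>M}(2k+1)a_k\asymp\int_M^\infty\kappa(\lambda\xi^{-2\alpha})\frac{d\xi}\xi=\frac1{2\alpha}\,\frac\lambda{\lambda+M^{2\alpha}} .$$
The Legendre series of $y$ converges uniformly, and $|y-\Pi_My|\le\Sigma=(y-\Pi_My)(0)$. By (15), $|\eta|\le R\le\Sigma$. Moreover $\eta(0)\le0$, because it is an alternating sum whose terms increase in size and whose last term is nonpositive. Hence
$$\Sigma\le e(0)\le\|e\|_{L^\infty}\le2\Sigma .\qquad\square$$

**Proof of (d).** By (8) and (9), for $n\ge M$,
$$|K_n(t,0)|=(n+1)\frac{|P_n(t)+P_{n+1}(t)|}{2t}\lesssim n\,\Psi_M(t).$$
We have $(y-\Pi_My)(t)=\sum_{k>M}a_k\bigl(K_k(t,0)-K_{k-1}(t,0)\bigr)$, and $a_k$ decreases. Summation by parts gives
$$|(y-\Pi_My)(t)|\lesssim\Psi_M(t)\Bigl(Ma_N+\sum_{k>M}a_k\Bigr)\lesssim\Psi_M(t)\,\lambda^{\gamma/2}M^{-1-\alpha\gamma}.$$

The numbers $(2j+1)d_j$ increase and have sum at most $R$. Chebyshev's sum inequality gives $\sum_j(2j+1)d_j(j+1)^{-1/2}\le2RN^{-1/2}$. With (9) and $|P_j|\le1$, this yields
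$$|\eta(t)|\lesssim R\min\bigl\{1,(M^2t(1-t))^{-1/4}\bigr\}\lesssim R\,\Psi_M(t).$$
Since $R\lesssim\lambda^{\gamma/2}M^{-1-\alpha\gamma}$, the upper bound follows.

For sharpness, let $\lambda\le M^{2\alpha}$ and let $M$ be large in terms of $\alpha$. By (14) and (15),
$$(-1)^N(e,P_M+P_N)=a_N-d_M\ge a_N-\frac R{2M+1}\ge\frac{a_N}4 .$$
By (9) and (13), it follows that
$$\int_0^1|e|\,t^{1/4}(1-t)^{-1/4}dt\gtrsim\lambda M^{-3/2-2\alpha}.$$
The upper bound with $\gamma=2$ shows that the integrand is $\lesssim\lambda M^{-3/2-2\alpha}(t(1-t))^{-1/2}$. So there is $\delta_\alpha>0$ with
$$\max_{[\delta_\alpha,1-\delta_\alpha]}|e|\gtrsim\lambda M^{-3/2-2\alpha}.$$
For $\lambda=\lambda_n\to\infty$ and $M=\lceil\lambda_n^{1/(2\alpha)}\rceil$, the right side is comparable to $\lambda_n^{\gamma/2}M^{-3/2-\alpha\gamma}$. Take $w=\phi_n$. $\square$

## 5. Proof of Theorem 2(e)

We first determine the shape of $V=I^NLe$.

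**Lemma 4.** On $(0,1]$ we have $V=\pm t^N(1-t)^Ng(t)$ with a fixed sign, where $0<g(1)\le g(t)\le t^{-2}g(1)$.

*Proof.* Write $G_My=\sum_jc_j\omega_j$. Then $V=\omega_{N-\alpha}-\sum_jc_jL\omega_{N+j}$, so
$$p(t):=t^{-N}V(t)=\sum_{j=0}^M\bigl(b_jt^{j-\alpha}+b_j't^j\bigr).$$
Here $(b_0,b_0')\ne(0,0)$, and $\operatorname{sgn}b_j=\operatorname{sgn}b_j'$ for $j\ge1$.

By (4), $p$ vanishes to order at least $N$ at $1$. Descartes' rule forces the $N+1$ numbers $b_0,b_0',b_1,\dots,b_M$ to be nonzero and to alternate in sign. It also shows that the order is exactly $N$ and that $p$ has no other positive zero. Hence
$$g(t)=(\operatorname{sgn}b_0)\,p(t)/(1-t)^N$$
is positive on $(0,\infty)$.

The quotient $p(t)/(t-1)^N$ is the divided difference of $p$ at $t$ and $N$ copies of $1$. This divided difference annihilates $\mathbb P_M$. For $j\le M$ it sends $x^j/(x+s)$ to $(-1)^N(-s)^j(t+s)^{-1}(1+s)^{-N}$. Using
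$$x^{j-\alpha}=\frac{\sin\alpha\pi}\pi\int_0^\infty s^{-\alpha}\frac{x^j}{x+s}\,ds,$$
we obtain
$$g(t)=\int_0^\infty\frac{\rho(s)}{t+s}\,ds,\qquad
\rho(s)=\frac{\sin\alpha\pi}\pi\,\frac{|b_0|-\sum_{j=1}^M|b_j|s^j}{s^\alpha(1+s)^N}.$$

The function $\rho$ is integrable and changes sign once, from positive to negative. Also $\int_0^\infty\rho=\lim_{t\to\infty}tg(t)\ge0$. Hence $I\rho\ge0$ on $(0,\infty)$. Integration by parts gives
$$g(t)=\int_0^\infty\frac{(I\rho)(s)}{(t+s)^2}\,ds .$$
So $g$ decreases and $t^2g$ increases. $\square$

Define
$$i_j(s)=\int_0^1P_j(t)e^{-s(1-t)}dt=\frac{s^j}{j!}\int_0^1t^j(1-t)^je^{-s(1-t)}dt,\qquad
\ell_j(s)=\int_1^\infty e^{-s(x-1)}P_j(x)\,dx .$$
Consider the probability density proportional to $t^N(1-t)^N$. Under it, the mean of $t^{-2}$ is $2(2N+1)/(N-1)\le10$. Since $t^{-2}$ decreases and $e^{-s(1-t)}$ increases, Chebyshev's integral inequality and Lemma 4 give
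$$c\,i_N(s)\le|\Phi(s)|\le10c\,i_N(s),\qquad c=N!\,g(1).$$

The function $\Phi$ has constant sign. By (5), (15) and (7),
$$|e(1)|=\int_0^\infty|\Phi|\,\mu\,ds,\qquad
R=\int_0^\infty|\Phi|\Bigl(1+\sum_{j=0}^M(2j+1)\ell_j\Bigr)\mu\,ds=\int_0^\infty|\Phi|\,\frac s2(\ell_M+\ell_N)\,\mu\,ds .$$
Since $0<\ell_M\le\ell_N$, we conclude that
$$\frac{|e(1)|}R\asymp\frac{J_1}{J_2},\qquad J_1=\int_0^\infty i_N\,\mu\,ds,\qquad J_2=\int_0^\infty s\,i_N\ell_N\,\mu\,ds. \tag{17}$$

**The integral $J_1$.** By (3), the substitution $t\mapsto1-t$, and (11),
$$\lambda J_1=\frac1{N!}\int_0^1|y^{(N+1)}|\,t^N(1-t)^Ndt\asymp\int_0^1\kappa\bigl(\lambda(t/N)^\alpha\bigr)(1-t)^N\frac{dt}t .$$
On $(0,1/N)$ we have $(1-t)^N\ge1/4$, so this part is comparable to $\lambda/(\lambda+N^{2\alpha})$. By (10), the remaining part is $\lesssim\kappa_N\le\lambda/(\lambda+N^{2\alpha})$. Thus $J_1\asymp(\lambda+N^{2\alpha})^{-1}$.

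**The integral $J_2$.** From (7),
$$\ell_{j+1}-\ell_{j-1}=\frac{4j+2}s\ell_j,\qquad i_{j-1}-i_{j+1}=\frac{4j+2}si_j .$$
Hence $i_j\ell_{j+1}+i_{j+1}\ell_j$ is independent of $j$. Direct calculation at $j=0$ gives the value $2/s^2$.

The computation in (13), applied to $e^{-st}$, gives $0<i_{N+1}\le i_N$. The recurrence and the monotonicity of $\ell_j$ in $j$ give
$$\max\Bigl\{1,\frac{4N+2}s\Bigr\}\le\frac{\ell_{N+1}}{\ell_N}\le1+\frac{4N+2}s .$$
Therefore
$$\frac2{s^2i_N\ell_N}=\frac{\ell_{N+1}}{\ell_N}+\frac{i_{N+1}}{i_N}\asymp1+\frac Ns,
\qquad\text{so}\qquad
J_2\asymp\int_0^\infty\frac{s^\alpha}{(s^\alpha+\lambda)^2}\,\frac{ds}{s+N}.$$
The part $s\ge N$ is comparable to $(\lambda+N^\alpha)^{-1}$. The part $s\le N$ is at most $N^{-1}\int_0^N(s^\alpha+\lambda)^{-1}ds\lesssim\min\{\lambda^{-1},N^{-\alpha}\}$. Thus $J_2\asymp(\lambda+N^\alpha)^{-1}$.

**Conclusion.** Put $x=\lambda M^{-2\alpha}$. By (14) and (17),
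$$|e(1)|\asymp M^{2\alpha-1}\frac{\lambda(\lambda+M^\alpha)}{(\lambda+M^{2\alpha})^3}=\frac1M\,\frac{x(x+M^{-\alpha})}{(1+x)^3}.$$
This is the two-sided law. For $\lambda\ge\lambda_0$ we have $M^{-\alpha}\le(x/\lambda_0)^{1/2}$, so the last fraction is at most $C_{\lambda_0}x^{\gamma/2}$ for $-2\le\gamma\le3$. For fixed $\lambda$, the displayed expression is asymptotic to $\lambda M^{-1-3\alpha}$. Any nonzero mode of $w$ therefore gives the matching lower bound. $\square$

## 6. Proof of Theorem 3

All constants in this section are absolute. Fix $t\in(0,1)$, and put $\delta=\min\{t,1-t\}$ and $\nu=\sqrt{1-\delta}$. Then $\nu\ge1/\sqrt2$ and $\nu^{m-1}\le\sqrt2\,e^{-m\delta/2}$. The filter reproduces constants, and
$$y-\mathcal FG_My=\mathcal Fe+(y-\mathcal Fy).$$
Since $m\ge M/3-1$, it suffices to bound both terms at $t$ by $CMe^{-m\delta/4}$.

**Step 1: the kernel.** Laplace's formula [12] says that
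$$P_j(x)=\mathbb EZ_x^j,\qquad Z_x=2x-1+2\sqrt{x(x-1)}\cos\psi,$$
with $\psi$ uniform on $(0,\pi)$. For $x\ge1$ we have $Z_x>0$. For $0\le x\le1$ we have $|Z_x|\le1$ and $\operatorname{Re}Z_x=2x-1$.

Take $Z_x$ and $Z_t$ independent. Put $p(z)=z(1+z^2)/2$ and $\Theta(z)=zp(z)^m$. By (8) and the binomial theorem, the kernel of $\mathcal F$ is
$$\mathcal K(t,x)=\frac{\mathbb E\bigl[(Z_x-Z_t)\,\Theta'(Z_xZ_t)\bigr]}{2(x-t)}. \tag{18}$$

Let $|\zeta|\le1$, $|\operatorname{Re}\zeta|\le\nu$ and $a\ge0$. We claim that
$$|\Theta'(a\zeta)|\le(2m+1)\,\nu^{m-1}\max\{1,a\}^{3m}. \tag{19}$$
Indeed,
$$|p(\zeta)|^2=|\zeta|^2\Bigl(\tfrac14(1-|\zeta|^2)^2+(\operatorname{Re}\zeta)^2\Bigr)\le\tfrac14(1-|\zeta|^2)+|\zeta|^2\nu^2\le\nu^2 .$$
For $a\le1$ the same bound applies to $a\zeta$. For $a>1$,
$$a^{-3}p(a\zeta)=a^{-2}p(\zeta)+(1-a^{-2})\zeta^3/2,$$
which has modulus at most $\nu$. So $|p(a\zeta)|\le\nu\max\{1,a\}^3$. Now (19) follows from $\Theta'=p^m+mzp'p^{m-1}$ and $|zp'(z)|\le2\max\{1,|z|\}^3$.

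**Step 2: the Galerkin error.** For $x\ge1$, use (19) with $\zeta=Z_t$ and $a=Z_x$. This is allowed because $|2t-1|=1-2\delta\le\nu$. We have $3m+1\le M$ and
$$\mathbb E\max\{1,Z_x\}^M\le1+P_M(x)\le2P_M(x).$$
So (18) gives
$$|\mathcal K(t,x)|\le C_*P_M(x)\quad(x\ge1),\qquad C_*=2(2m+1)\nu^{m-1}/\delta .$$
Thus both polynomials $C_*P_M\pm\mathcal K(t,\cdot)$ are admissible in (2). Applying (2) to $(-1)^Ny$ yields
$$|\mathcal Fe(t)|\le C_*d_M\le2R\,\nu^{m-1}/\delta .$$

Also $|\mathcal Fe(t)|=|\mathcal F\eta(t)|\le R$, by (15). From (3) we have $t^N|y^{(N)}(t)|\le N!$, so $R\le1$ by (14). Use the first bound if $\delta\ge1/M$ and the second otherwise. In both cases $|\mathcal Fe(t)|\le CMe^{-m\delta/2}$.

**Step 3: the exact solution.** By (3), $y$ is an average of the functions $v_s(x)=e^{-sx}$. It suffices to bound $(v_s-\mathcal Fv_s)(t)$ uniformly in $s>0$.

Suppose $s\le m$. By (6), for $k>m$ the $k$th Legendre coefficient of $v_s$ has modulus at most
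$$\frac{s^kk!}{(2k)!}\le\Bigl(\frac{\mathrm e\,s}{4k}\Bigr)^k\le\Bigl(\frac{\mathrm e}4\Bigr)^k .$$
Here we used $\ln((2k)!/k!)\ge\int_k^{2k}\ln x\,dx$. The filter preserves all coefficients with $k\le m$, so $|v_s-\mathcal Fv_s|\le C(\mathrm e/4)^m\le Ce^{-m\delta/4}$.

Suppose $s>m$. For $0\le x\le\delta/4$, write $\delta=\sin^2(\vartheta/2)$ and $x=\sin^2(\vartheta'/2)$, with $0\le\vartheta'\le\vartheta/2\le\pi/4$. Then
$$|\operatorname{Re}(Z_xZ_t)|\le\cos\vartheta\cos\vartheta'+\sin\vartheta\sin\vartheta'\le\cos(\vartheta/2)=\nu .$$
By (18), and (19) with $a=1$, we get $|\mathcal K(t,x)|\le4(2m+1)\nu^{m-1}/(3\delta)$ for these $x$.

On $[\delta/4,1]$ we use $v_s\le e^{-m\delta/4}$ and $\|\mathcal K(t,\cdot)\|_{L^2}\le M$. Finally, $v_s(t)\le e^{-m\delta}$. Together these give
$$|(v_s-\mathcal Fv_s)(t)|\le e^{-m\delta}+\tfrac13(2m+1)\nu^{m-1}+Me^{-m\delta/4}\le CMe^{-m\delta/4}.\qquad\square$$

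## 7. Proof of Theorem 4

Let $A_h$, $\mathsf P_h$ and $\mathsf R_h$ be the discrete Laplacian, the $L^2$ projection and the Ritz projection. Let $u_h$ solve the problem with operator $A_h$ and data $\mathsf P_hu_0$, $\mathsf P_hf$. Then $U_h$ is the time-spectral approximation of $u_h$. The vector corresponding to $w$ is $w_h=\mathsf P_hw$ in case (I) and $w_h=\mathsf R_hw$ in case (II).

**Spatial error.** We use the standard resolvent argument; compare [13]. Put $S=A^{-1}$ and $S_h=A_h^{-1}\mathsf P_h$. The Ritz error estimate is
$$\|(S-S_h)v\|\lesssim h^\gamma\|v\|_{\gamma-2},\qquad1\le\gamma\le2 .$$
For $|\arg\zeta|\le3\pi/4$,
$$\mathcal D(\zeta):=(\zeta+A)^{-1}-(\zeta+A_h)^{-1}\mathsf P_h=(1+\zeta S_h)^{-1}(S-S_h)(1+\zeta S)^{-1}.$$
The outer factors are uniformly bounded. In case (II) this gives $\|\mathcal D(\zeta)f\|\lesssim h^\gamma\|f\|_{\gamma-2}$.

In case (I),
$$\|\mathcal D(\zeta)u_0\|\lesssim\min\bigl\{h^2|\zeta|^{-\gamma/2},\;h^\gamma|\zeta|^{-1}\bigr\}\|u_0\|_\gamma .$$
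The first bound uses $\|(1+\zeta S)^{-1}u_0\|\lesssim|\zeta|^{-\gamma/2}\|u_0\|_\gamma$. The second interpolates between the first at $\gamma=2$ and the resolvent bound $\|\mathcal D(\zeta)\|\lesssim|\zeta|^{-1}$.

Insert these estimates into
$$(u-u_h)(t)=\frac1{2\pi i}\int_{\mathcal C}e^{zt}\,\mathcal D(z^\alpha)\bigl(z^{\alpha-1}u_0+z^{-1}f\bigr)\,dz,$$
where $\mathcal C$ consists of the arc $|z|=1/t$, $|\arg z|\le3\pi/4$, and the two adjoining rays. We obtain
$$\|(u-u_h)(t)\|\lesssim\varepsilon_h(t)\|w\|_\gamma. \tag{20}$$

**Temporal error.** Put $\tau=M^{-2\alpha}$. The scalar bounds of Theorem 2(b) and (d) with $\gamma=0$ and $\gamma=2$, together with (c), give
$$\|e\|_{L^2}\lesssim\frac1M\,\frac{\tau\lambda}{1+\tau\lambda},\qquad
|e(t)|\lesssim\min\Bigl\{1,\frac{\Psi_M(t)}M\Bigr\}\frac{\tau\lambda}{1+\tau\lambda}. \tag{21}$$
Let $\Xi=\tau A_h(1+\tau A_h)^{-1}$. We claim that
$$\|\Xi w_h\|\lesssim(h+M^{-\alpha})^\gamma\|w\|_\gamma. \tag{22}$$

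For $j=1,2$ we have
$$\|\Xi\mathsf R_hw\|\le\tau^{j/2}\|A_h^{j/2}\mathsf R_hw\|\le\tau^{j/2}\|w\|_j,$$
where $A_h\mathsf R_h=\mathsf P_hA$ is used for $j=2$. Interpolation proves (22) in case (II).

In case (I), $\|\Xi\mathsf P_hw\|\le\|w\|$. The splitting $\mathsf P_hw=\mathsf R_hw+\mathsf P_h(w-\mathsf R_hw)$ gives $\|\Xi\mathsf P_hw\|\lesssim(\tau+h^2)\|w\|_2$. Interpolation again proves (22).

Combining (20)–(22) with $\varepsilon_h\le h^\gamma$ proves the second and third estimates of the theorem. It also proves the first, apart from a term $M^{-1}h^\gamma$. If $h\le M^{-\alpha}$, this term is at most $M^{-1-\alpha\gamma}$. Otherwise $\varepsilon_h\ge h^\gamma/2$ on $(0,M^{-2})$, so the term is at most $2\|\varepsilon_h\|_{L^2(0,1)}$.

The fourth estimate follows from (20), Theorem 3 applied to $A_h$, and $\|w_h\|\lesssim\|w\|_\gamma$. $\square$
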